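\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sp}{\mathscr S}

\begin{document}
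\title[NCCRs in Dimensions Four and Five]{Tilting Lifts and Minimal Models for Noncommutative Crepant Resolutions in Dimensions Four and Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let two modules give noncommutative crepant resolutions (NCCRs) of a Gorenstein isolated singularity of dimension $d$, and suppose they share a summand. We show that every bounded t-structure on an associated category of finite length complexes lifts one module to a complex over the endomorphism algebra of the other. The higher self-extensions of this complex lie in degrees $2,\dots,d-2$. In dimensions four and five this gives a necessary and sufficient condition for a tilting lift to exist, namely the vanishing of one Hom group for some t-structure. In dimension four the objects involved are rigid and satisfy a formula of Auslander--Reiten type. We also construct a terminal fourfold with an NCCR and a projective crepant resolution, one of whose minimal models has singularities with no NCCR. We do not decide whether all NCCRs in these dimensions are derived equivalent.
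\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and History}
Two facts govern NCCRs of three-dimensional Gorenstein rings. The first is that any two of them are derived equivalent \cite{IR}. Iyama and Wemyss extended this to maximal modification algebras \cite{IW}, and in both cases the equivalence between $\End_R(M)$ and $\End_R(N)$ is given by the bimodule $\Hom_R(M,N)$. The second is that an NCCR controls every minimal model. Over $\mathbb C$ it produces a projective crepant resolution \cite{VdB}, and then all $\mathbb Q$-factorial terminalizations are smooth, because threefold flops preserve smoothness \cite{Kol}.

Van den Bergh conjectured that the first fact holds in every dimension \cite[4.6]{VdB}. Beyond dimension three, however, $\Hom_R(M,N)$ need not be tilting. It is tilting when its depth is at least $d-1$ \cite{IW2}, but this condition is restrictive. For cluster categories, Hanihara and Iyama study the related problem of lifting cluster tilting objects to silting objects \cite{HI}. The analogous uniqueness statement for strongly crepant categorical resolutions fails in dimension four \cite{HS}.

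The second fact also changes in dimension four. A smooth fourfold can flop to one with a quotient singularity \cite{Mat}, and a fourfold with a crepant resolution need not have an NCCR \cite{Dao,IW3}. Quotient singularities do have NCCRs, so these examples leave room for a weaker principle: if $R$ has an NCCR, then so do the singularities of its minimal models.

This paper addresses both facts. We identify the obstruction to the first in dimensions four and five, and we show that the weaker form of the second is false.

\subsection{Lifting Along t-Structures}
Until Section~\ref{models} we work in the following setting.

\begin{setup}\label{setup}
Let $(R,\m)$ be a complete local normal Gorenstein domain of dimension $d\geq3$. Let $\Lambda=\End_R(M)$ be an NCCR. Let $N$ be a modifying module, that is, a reflexive module such that $\Gamma=\End_R(N)$ is maximal Cohen--Macaulay (CM). Fix $0\neq L\in\add M\cap\add N$, and assume that
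\[
\add M_\p=\add L_\p=\add N_\p\qquad\text{for all primes }\p\neq\m.
\]
\end{setup}

For example, $R$ may be an isolated singularity, $M$ and $N$ may be CT modules in the sense of \cite{IW}, and $L=R$.

The factor $\Lambda_L$ of $\Lambda$ by the maps passing through $\add L$ is artinian. Put $\D=\Db(\md\Lambda)$, and let $\F\subset\D$ consist of the complexes with cohomology in $\md\Lambda_L$.

\begin{defin}
A \emph{lift} of $N$ is an object $T\in\D$ isomorphic to $\Hom_R(M,N)$ in $\D/\F$. Let $\A$ be the heart of a bounded t-structure on $\F$. A lift $T$ is \emph{$\A$-reduced} if $\Hom_\D(T,\A[i])=0$ unless $0\leq i\leq d-2$.
\end{defin}

\begin{thm}[=\ref{lift}]\label{introlift}
For every $\A$ there is an $\A$-reduced lift $T$, unique up to isomorphism. It has $\End_\D(T)\cong\Gamma$. For $i\neq0$, the group $\Hom_\D(T,T[i])$ vanishes unless $2\leq i\leq d-2$, and in that range it is Matlis dual to $\Hom_\D(T,T[d-i])$.
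\end{thm}

For the standard t-structure the construction is the analogue of the fundamental domain of a cluster category \cite{Am,Guo,IY}. Here $\A$ is arbitrary, and need not have finite length or enough projectives.

Let $T_n$ be the lift which is reduced for $\A[-n]$. We will obtain triangles
\begin{equation}\label{slab}
T_{n-1}\to T_n\to H^n[-n]\to T_{n-1}[1]
\end{equation}
with $H^n=H^n_\A(N)\in\A$.

\begin{thm}[=\ref{criterion}]\label{introcrit}
Suppose that $d$ is four or five, and that $\Gamma$ is an NCCR. Then some lift of $N$ is a tilting complex if and only if $\Hom_\A(H^0,H^1)=0$ for some $\A$. In this case $\Lambda$ and $\Gamma$ are derived equivalent.
\end{thm}

The standard t-structure already gives a test weaker than the depth condition of \cite{IW2}.

\begin{cor}[=\ref{standard}]
Let $R$ be an isolated singularity of dimension four or five, with CT modules $M$ and $N$. If
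\[
\Hom_\Lambda\bigl(\Ext^i_R(M,N),\Ext^{i+1}_R(M,N)\bigr)=0
\]
for some $1\leq i\leq d-3$, then $\End_R(M)$ and $\End_R(N)$ are derived equivalent.
\end{cor}

\subsection{Rigidity and Duality in Dimension Four}
In dimension four the objects $H^n$ are strongly constrained, whichever t-structure is used. Write $D$ for the Matlis dual.

\begin{thm}[=\ref{four}]
Suppose that $d=4$. For all $\A$ and $n$ the following hold.\\
\textnormal{(1)} $\Hom_\A(H^n,H^{n+1})$ is isomorphic to its Matlis dual.\\
\textnormal{(2)} $\Ext^1_\A(H^n,H^n)=0=\Ext^1_\A(H^n,H^{n+1})$.\\
\textnormal{(3)} There is an exact sequence
\[
\Gamma\to\End_\A(H^n)\to D\Hom_\A(H^{n-1},H^{n+1})\to0.
\]
\end{thm}

When the Euler form of $\F$ is even, the parity of the length of the obstruction does not depend on $\A$ (\ref{parity}).

\subsection{Minimal Models}
By a minimal model of $\Spec R$ we mean a projective crepant birational model with $\mathbb Q$-factorial terminal singularities.

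\begin{thm}[=\ref{example}]
There is a four-dimensional Gorenstein $\mathbb C$-algebra $R$ with an isolated terminal singularity such that\\
\textnormal{(1)} $R$ has an NCCR, which is derived equivalent to a smooth minimal model $X^+$;\\
\textnormal{(2)} another minimal model $X^-$ contains a curve $C$ such that $\OO_{X^-,x}$ has no NCCR for any $x\in C$.
\end{thm}

Taking products with affine space gives examples in every dimension at least four. By the results recalled above, there are none in dimension three.

\subsection{What Is Not Proved}
These results fall short of Van den Bergh's conjecture in dimensions four and five. Theorem~\ref{introcrit} reduces the existence of a tilting lift to the choice of a t-structure. We have neither shown that a suitable t-structure always exists nor found a case where none does.

\subsection{Conventions}
Modules over noncommutative rings are right modules. The length of an $R$-module is denoted by $\ell$. For a t-structure on $\F$ we write $\F^{\leq n}$ and $\F^{\geq n}$ for its aisles, so that $\A[-n]=\F^{\leq n}\cap\F^{\geq n}$. The \emph{standard} t-structure has heart $\md\Lambda_L$. An undecorated $\Hom$ is taken in $\D$.

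\section{Preliminaries}

\subsection{Duality}
The algebra $\Lambda$ is a symmetric $R$-order \cite{IR,IW} of finite global dimension. Hence for $X,Y\in\D$ there is a functorial isomorphism
\begin{equation}\label{sym}
\RHom_R(\RHom_\Lambda(X,Y),R)\cong\RHom_\Lambda(Y,X).
\end{equation}
By local duality this becomes
\begin{equation}\label{local}
H^i_\m(\RHom_\Lambda(X,Y))\cong D\Hom(Y,X[d-i]).
\end{equation}
In particular, if $X$ or $Y$ lies in $\F$ then
\begin{equation}\label{CY}
\Hom(X,Y[i])\cong D\Hom(Y,X[d-i]).
\end{equation}

\subsection{The Quotient Category}
Put $P=\Hom_R(M,L)$ and $\Delta=\End_R(L)$. The exact functor $\Hom_\Lambda(P,-)$ identifies $\md\Delta$ with the quotient of $\md\Lambda$ by the Serre subcategory $\md\Lambda_L$. It therefore induces an equivalence $\D/\F\simeq\Db(\md\Delta)$ \cite[3.2]{Mi}. Under it every lift of $N$ is sent to $V=\Hom_R(L,N)$. Set
\[
K_\infty=\RHom_\Delta(V,V).
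\]

\begin{lemma}\label{Kinf}
We have $H^0(K_\infty)=\Gamma$, and $H^i(K_\infty)=0$ for $i<0$ and for $1\leq i\leq d-2$. Moreover $H^i_\m(K_\infty)=0$ for $i<d$.
\end{lemma}
\begin{proof}
Reflexive equivalence \cite[2.5]{IW} gives $\End_\Delta(V)=\Gamma$. Since $L\in\add N$, the module $V$ is CM. So the local cohomology of $K_\infty$, which is computed by $\RHom_\Delta(V,H^d_\m(V))[-d]$, lies in degrees at least $d$.

The module $V$ is projective on the punctured spectrum, so $H^i(K_\infty)$ has finite length for $i>0$. Apply local cohomology to the triangle $\Gamma\to K_\infty\to\tau_{>0}K_\infty$. For $1\leq i\leq d-2$ it places $H^i(K_\infty)$ between $H^i_\m(K_\infty)=0$ and $H^{i+1}_\m(\Gamma)=0$.
\end{proof}

\subsection{Approximations}
Fix a bounded t-structure on $\F$.

\begin{lemma}\label{approx}
Let $X\in\D$ and $n\in\mathbb Z$.\\
\textnormal{(1)} There is a triangle $K\to X\to X''$ with $K\in\F^{\leq n}$ and $\Hom(\F^{\leq n},X'')=0$.\\
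\textnormal{(2)} There is a triangle $X'\to X\to C$ with $C\in\F^{>n}$ and $\Hom(X',\F^{>n})=0$.
\end{lemma}
\begin{proof}
(1) First take the standard t-structure. For $m\ll0$ we have
\begin{equation}\label{vanish}
\Hom(Y,X[i])=0\qquad\text{for all }Y\in\md\Lambda_L\text{ and }i<m.
\end{equation}
Whenever \eqref{vanish} holds, the functor $\Hom(-,X[m])$ is left exact on $\md\Lambda_L$. It is therefore represented by the finite length module $K_0=\Hom(\Lambda_L,X[m])$. Let $u\colon K_0[-m]\to X$ be the universal map.

The induced map $\Ext^1_\Lambda(Y,K_0)\to\Hom(Y,X[m+1])$ is injective. Indeed, an extension of $Y$ by $K_0$ lies in $\md\Lambda_L$. If its class maps to zero then $u$ extends over it, and universality splits the extension. The long exact sequence now shows that the cone of $u$ satisfies \eqref{vanish} for $m+1$. Finitely many such steps give the triangle.

Now take any bounded t-structure, and write $\F_0^{\leq m}$ for the standard aisles. The finitely many simple $\Lambda_L$-modules all lie in $\F^{\geq-r}$ for some $r$. Passing to left orthogonals gives $\F^{\leq n}\subset\F_0^{\leq n+r}$. Choose a triangle $K_1\to X\to X_1$ for $\F_0^{\leq n+r}$, and put $K=\tau_{\leq n}K_1$. The cone of $K\to X$ is an extension of $X_1$ by $\tau_{>n}K_1$, so it receives no maps from $\F^{\leq n}$.

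(2) This is the dual argument. The covariant left exact functors which occur are representable because $\Lambda_L$ is an artin algebra and their values have finite length.
\end{proof}

\begin{lemma}\label{compare}
Suppose that $\Hom(T,\F^{>0})=0$ and $\Hom(\F^{\leq r+1},T')=0$. Then
\[
\Hom(T,T'[i])\to\Hom_{\D/\F}(T,T'[i])
\]
is bijective for $i\leq r$ and injective for $i=r+1$.
\end{lemma}
\begin{proof}
Replacing $T'$ by $T'[r]$, we may assume $r=0$. The target is the filtered colimit of $\Hom(T,X[i])$ over the triangles $T'\to X\to C$ with $C\in\F$. By hypothesis the composite $\tau_{\leq0}C\to C\to T'[1]$ vanishes, so $C\to T'[1]$ factors through $\tau_{>0}C$. Hence the triangles with $C\in\F^{>0}$ are cofinal. For these $\Hom(T,C[i])=0$ when $i\leq0$, and the claim follows from the long exact sequence.
\end{proof}

\section{Reduced Lifts}

\subsection{Lifts in Dimension $d$}
By \eqref{CY}, a lift $T$ is $\A[-n]$-reduced if and only if
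\begin{equation}\label{reduced}
\Hom(T,\F^{>n})=0\qquad\text{and}\qquad\Hom(\F^{\leq n+1},T)=0.
\end{equation}

\begin{thm}\label{lift}
There is an $\A$-reduced lift $T$ of $N$, unique up to isomorphism. Further,\\
\textnormal{(1)} $\End(T)\cong\Gamma$;\\
\textnormal{(2)} $\Hom(T,T[i])=0$ unless $i=0$ or $2\leq i\leq d-2$;\\
\textnormal{(3)} for $2\leq i\leq d-2$ the module $\Hom(T,T[i])$ has finite length, and is isomorphic to $D\Hom(T,T[d-i])$.
\end{thm}
\begin{proof}
By \ref{approx}(1) there is a lift $X$ with $\Hom(\F^{\leq1},X)=0$. By \ref{approx}(2) there is a triangle $T\to X\to C$ with $C\in\F^{>0}$ and $\Hom(T,\F^{>0})=0$. Since $C[-1]\in\F^{\geq2}$, we also have $\Hom(\F^{\leq1},T)=0$. So $T$ is reduced.

By \ref{compare}, morphisms between reduced lifts are the same in $\D$ and in $\D/\F$. This gives uniqueness. Together with \ref{Kinf}, the same lemma gives (1), and the vanishing in (2) for $i<0$ and $i=1$.

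Put $K=\RHom_\Lambda(T,T)$. By \ref{compare} the cone of $K\to K_\infty$ has cohomology in degrees at least $1$. Hence $H^i_\m(K)=0$ for $i\leq1$, by \ref{Kinf}. Now \eqref{local} gives $\Hom(T,T[i])=0$ for $i\geq d-1$, which completes (2).

The map $K\to K_\infty$ is an isomorphism on the punctured spectrum, so $H^i(K)$ has finite length for $i>0$. As $H^0(K)=\Gamma$ is CM, it follows that $H^i_\m(K)\cong H^i(K)$ for $2\leq i\leq d-2$. So (3) also follows from \eqref{local}.
\end{proof}

Let $T_n$ be the $\A[-n]$-reduced lift.

\begin{lemma}\label{slabs}
There are triangles \eqref{slab} with $H^n\in\A$. For $A\in\A$ they induce isomorphisms
\[
\Hom(T_n,A[-n])\cong\Hom_\A(H^n,A)
\]
and injections $\Ext^1_\A(H^n,A)\to\Hom(T_n,A[1-n])$.
\end{lemma}
\begin{proof}
Use \ref{approx}(2) to obtain $X'\to T_n\to C$ with $C\in\F^{\geq n}$ and $\Hom(X',\F^{\geq n})=0$. Neither $T_n$ nor $X'[1]$ has maps to $\F^{>n}$, so neither does $C$. Thus $C\in\A[-n]$. Neither $C[-1]$ nor $T_n$ receives maps from $\F^{\leq n}$, so neither does $X'$. By \eqref{reduced}, $X'\cong T_{n-1}$.

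The remaining claims follow by applying $\Hom(-,A[-n])$ to the triangle, since $\Hom(T_{n-1},\F^{\geq n})=0$.
\end{proof}

\begin{prop}\label{obstruction}
If $d\geq4$, then $\Hom(T_0,T_0[2])\cong\Hom_\A(H^0,H^1)$.
\end{prop}
\begin{proof}
The triangle \eqref{slab} for $n=1$ gives an exact sequence
\[
\Hom(T_0,T_1[1])\to\Hom(T_0,H^1)\to\Hom(T_0,T_0[2])\to\Hom(T_0,T_1[2]).
\]
By \ref{compare} with $r=1$, the outer terms embed in $H^1(K_\infty)$ and $H^2(K_\infty)$. These vanish by \ref{Kinf}. Now apply \ref{slabs}.
\end{proof}

\subsection{Derived Equivalence in Dimensions Four and Five}

\begin{thm}\label{criterion}
Suppose that $d\in\{4,5\}$ and that $\Gamma$ is an NCCR. The following are equivalent.\\
\textnormal{(1)} Some lift of $N$ is a tilting complex.\\
\textnormal{(2)} For some $\A$ we have $H^1_\A(N)=0$.\\
\textnormal{(3)} For some $\A$ we have $\Hom_\A(H^0_\A(N),H^1_\A(N))=0$.\\
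When they hold, $\Lambda$ and $\Gamma$ are derived equivalent.
\end{thm}
\begin{proof}
(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). Put $T=T_0$. By \ref{obstruction}, $\Hom(T,T[2])=0$. If $d=5$ then $\Hom(T,T[3])=0$ as well, by \ref{lift}(3). So $\RHom_\Lambda(T,T)\cong\Gamma$ by \ref{lift}.

It remains to show that $T$ generates $\D$. As $\Gamma$ has finite global dimension, $\RHom_\Lambda(T,\Lambda)$ is perfect over $\Gamma$. The counit therefore gives a triangle $Y\to\Lambda\to Y'$ with $Y\in\thick T$ and $\RHom_\Lambda(T,Y')=0$. By \eqref{sym} also $\RHom_\Lambda(Y',T)=0$. So $\Lambda\cong Y\oplus Y'$, with no maps between the two summands. The centre of $\Lambda$ is the domain $R$, so one summand is zero. If $Y=0$ then $\RHom_\Lambda(T,\Lambda)=0$, which is impossible since $T\neq0$. Hence $\Lambda\in\thick T$, and $T$ is a tilting complex with endomorphism ring $\Gamma$.

(1)$\Rightarrow$(2). Let $T$ be a tilting lift. The complex $\RHom_\Lambda(P,T)\cong V$ is a CM module, so by \eqref{sym} the complex $\RHom_\Lambda(T,P)$ is also concentrated in degree zero. Thus the equivalence $\RHom_\Lambda(T,-)$ sends $P$ to an $\End(T)$-module of finite projective dimension which has no higher extensions with $\End(T)$. Such a module is projective, so $P\in\add T$.

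Since $\F$ is the kernel of $\RHom_\Lambda(P,-)$, the t-structure on $\D$ defined by $T$ now restricts to a bounded t-structure on $\F$. Its heart $\A$ satisfies $\Hom(T,\A[i])=0$ for $i\neq0$. So $T$ is reduced for both $\A$ and $\A[-1]$. By \ref{slabs}, $\Hom_\A(H^1,A)\cong\Hom(T,A[-1])=0$ for all $A\in\A$, and so $H^1=0$.
\end{proof}

\begin{cor}\label{standard}
For the standard t-structure, $H^n\cong H^{n+1}_\m(\Hom_R(M,N))$ when $1\leq n\leq d-2$.

In particular, let $R$ be an isolated singularity with $d\in\{4,5\}$, and let $M,N$ be CT modules. If $\Hom_\Lambda(\Ext^i_R(M,N),\Ext^{i+1}_R(M,N))=0$ for some $1\leq i\leq d-3$, then $\Lambda$ and $\Gamma$ are derived equivalent.
\end{cor}
\begin{proof}
The module $\Hom_R(M,N)$ has depth at least two, so its projective dimension is at most $d-2$. Hence it is $T_0$.

For $i<d$ the modules $H^i_\m(T_n)$ have finite length, because $T_n$ is a projective module on the punctured spectrum. They are killed by $\Hom_\Lambda(P,-)$ since $V$ is CM, so they lie in $\md\Lambda_L$. If $i<d$ is least with $H^i_\m(T_n)\neq0$, there is a non-zero map $H^i_\m(T_n)[-i]\to T_n$. So \eqref{reduced} forces $H^i_\m(T_n)=0$ for $i\leq n+1$, whenever $0\leq n\leq d-2$. The triangles \eqref{slab} now give
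\[
H^n\cong H^{n+1}_\m(T_{n-1})\cong\dots\cong H^{n+1}_\m(T_0).
\]

For the second claim take $L=R$. The complex $\RHom_R(M,N)$ has no local cohomology below degree $d$, and its higher cohomology has finite length. Hence $H^{n+1}_\m(\Hom_R(M,N))\cong\Ext^n_R(M,N)$ as $\Lambda$-modules for $1\leq n\leq d-2$. Apply \ref{criterion} to the heart $(\md\Lambda_L)[-i]$.
\end{proof}

\section{Rigidity and Duality in Dimension Four}

In this section $d=4$, and $N$ is any modifying module as in \ref{setup}.

\begin{thm}\label{four}
For all $\A$ and $n$ the following hold.\\
\textnormal{(1)} $\Hom_\A(H^n,H^{n+1})\cong D\Hom_\A(H^n,H^{n+1})$.\\
\textnormal{(2)} $\Ext^1_\A(H^n,H^n)=0=\Ext^1_\A(H^n,H^{n+1})$.\\
\textnormal{(3)} There is an exact sequence $\Gamma\to\End_\A(H^n)\to D\Hom_\A(H^{n-1},H^{n+1})\to0$.
\end{thm}
\begin{proof}
Shifting $\A$ changes $n$, so it suffices to prove each statement for one value of $n$. Put $K_r=\RHom_\Lambda(T_0,T_r)$. By \ref{compare} the cone of $K_r\to K_\infty$ lies in degrees at least $r+1$. So \ref{Kinf} gives
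\begin{equation}\label{depth}
H^i_\m(K_r)=0\qquad\text{for }i\leq r+1\text{ and }0\leq r\leq2.
\end{equation}
Taking $r=1$ and using \eqref{local}, we obtain
\begin{equation}\label{key}
\Hom(T_1,T_0[2])=0.
\end{equation}

(1) Combine \ref{lift}(3) with \ref{obstruction}.

(2) The triangle $T_0\to T_1\to H^1[-1]$ gives exact sequences
\begin{gather*}
\Hom(T_1,T_1[1])\to\Hom(T_1,H^1)\to\Hom(T_1,T_0[2]),\\
\Hom(T_0,T_0[1])\to\Hom(H^1,T_0[3])\to\Hom(T_1,T_0[2]).
\end{gather*}
The outer terms vanish by \ref{lift}(2) and \eqref{key}. Thus $\Hom(T_1,H^1)=0$, and by \eqref{CY} also $\Hom(T_0,H^1[1])=0$. By \ref{slabs} these two groups contain $\Ext^1_\A(H^1,H^1)$ and $\Ext^1_\A(H^0,H^1)$ respectively.

(3) The same triangle, together with \ref{lift} and \ref{slabs}, gives an exact sequence
\[
\Gamma=\End(T_1)\to\End_\A(H^1)\to\Hom(T_1,T_0[1])\to0.
\]
By \eqref{local} the last non-zero term is dual to $H^3_\m(K_1)$. To compute this, use the triangle
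\[
K_1\to K_2\to\RHom_\Lambda(T_0,H^2)[-2],
\]
whose third term has finite length cohomology. By \eqref{depth} we have $H^2_\m(K_2)=H^3_\m(K_2)=0$. Hence
\[
H^3_\m(K_1)\cong\Hom(T_0,H^2)\cong\Hom_\A(H^0,H^2).\qedhere
\]
\end{proof}

When $X$ or $Y$ lies in $\F$, put $\chi(X,Y)=\sum_i(-1)^i\ell\,\Hom(X,Y[i])$. This form is symmetric by \eqref{CY}. Put
\[
q(\A)=\ell\,\Hom_\A(H^0,H^1).
\]

\begin{prop}\label{parity}
Suppose that $\chi(S,S)$ is even for every simple $\Lambda_L$-module $S$. Then the parity of $q(\A)$ is independent of $\A$. If it is odd and $\Gamma$ is an NCCR, then no lift of $N$ is a tilting complex.
\end{prop}
\begin{proof}
Any two aisles of bounded t-structures on $\F$ contain a common shift of the standard aisle. So it suffices to compare hearts $\A'$ and $\A$ whose aisles satisfy $\F'^{\leq0}\subset\F^{\leq0}$.

Let $T'$ and $T$ be the corresponding reduced lifts. Then $\Hom(T',\F^{>0})=0$. By \ref{compare}, an isomorphism $T'\cong T$ in $\D/\F$ comes from a map $T'\to T$, whose cone $F$ lies in $\F$. By \ref{compare} again, both maps
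\[
\RHom_\Lambda(T,T)\to\RHom_\Lambda(T',T)\leftarrow\RHom_\Lambda(T',T')
\]
are isomorphisms on $H^0$. Taking Euler characteristics of the remaining cohomology, and using \ref{lift} and \ref{obstruction}, gives
\[
q(\A')=q(\A)-\chi(F,T)-\chi(T',F)=q(\A)-2\chi(T,F)+\chi(F,F).
\]
The last term is even by hypothesis. The final claim follows from \ref{criterion}.
\end{proof}

\begin{question}
If $\Gamma$ is an NCCR, is there always a heart with $q(\A)=0$? Can the parity in \ref{parity} be odd?
\end{question}

\section{Minimal Models}\label{models}

In this section rings are essentially of finite type over $\mathbb C$, and \ref{setup} is no longer in force.

\subsection{The Example}
Let
\[
A=\mathbb C[x_1,x_2,x_3,x_4,y_0,y_1]/(x_1x_2+x_3^2+x_4^3y_0),
\]
graded by $\deg x_i=1$ and $\deg y_j=-1$. Let $R=A_0$, and put
\[
X^+=(\Spec A\setminus V(x))/\mathbb G_m,\qquad X^-=(\Spec A\setminus V(y))/\mathbb G_m.
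\]
Both actions are free, and $X^\pm$ are projective over $\Spec R$.

We use the following description of $X^+$. Let $Q\subset\mathbb P^4$ be the smooth quadric $x_1x_2+x_3^2+x_4w=0$. Let $W$ be the total space of $\OO_Q(-1)^{\oplus2}$, with fibre coordinates $y_0,y_1$. Then $X^+$ is the zero locus of the section $w-x_4^2y_0$ of $\OO_W(1)$. The projection $g\colon X^+\to Q$ is affine, and its image misses the point $p=(0:0:0:0:1)$.

\begin{lemma}\label{geometry}
The ring $R$ is a four-dimensional Gorenstein domain with an isolated terminal singularity. Both $X^\pm$ are minimal models of $\Spec R$, and $X^+$ is smooth.
\end{lemma}
\begin{proof}
The element $x_1\in A$ is prime and $A[x_1^{-1}]$ is factorial, so $A$ is factorial by Nagata's criterion. Hence $R$ is normal and $X^\pm$ are locally factorial. The singular locus of $A$ is $V(x)$, so $X^+$ is smooth.

The maps $X^\pm\to\Spec R$ are isomorphisms away from the origin. The fibre over the origin is a quadric cone surface in $X^+$, and a curve $C\cong\mathbb P^1$ in $X^-$. So both maps are small, and the origin is the only singular point of $\Spec R$.

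Since $\omega_W\cong\OO_W(-1)$, adjunction gives $\omega_{X^+}\cong\OO_{X^+}$. By Grauert--Riemenschneider vanishing, $R$ is Gorenstein with rational singularities. The three varieties are crepant birational and isomorphic in codimension one, so they have the same exceptional divisors and discrepancies. As $X^+$ is smooth, all three are terminal.
\end{proof}

\subsection{A Tilting Bundle}
Let $\Sp$ be the rank two spinor bundle on $Q$, normalized so that $\Sp^\vee\cong\Sp(1)$. We need these standard facts \cite{Kap,Ott}.
\begin{enumerate}
\item $(\OO(-1),\Sp,\OO,\OO(1))$ is a full exceptional collection on $Q$.
\item There is an exact sequence $0\to\Sp\to\OO^{\oplus4}\to\Sp(1)\to0$.
\item For $n\geq-2$, neither $\OO(n)$ nor $\Sp(n)$ has higher cohomology. Also $H^0(Q,\Sp)=0$.
\end{enumerate}
Pulling back a tilting bundle to a total space is a familiar source of NCCRs; see for example \cite{VdB,HN}. Here the missing point $p$ makes one member of the collection redundant.

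\begin{prop}\label{tilting}
Let $E=\Sp\oplus\OO\oplus\OO(1)$. Then $g^*E$ is a tilting bundle on $X^+$.
\end{prop}
\begin{proof}
Put $F=E^\vee\otimes E$. We first claim that
\begin{equation}\label{bott}
H^i(Q,F(n))=0\ \ (i\geq1,\ n\geq0),\qquad H^i(Q,F(-1))=0\ \ (i\geq2).
\end{equation}
Apart from $G=\Sp^\vee\otimes\Sp$, the summands of $F$ are $\OO(j)$ and $\Sp(j)$ with $j\geq-1$. These are covered by (3). For $G$, tensor (2) with $\Sp(n)$ to get
\[
0\to G(n-1)\to\Sp(n)^{\oplus4}\to G(n)\to0.
\]
Since $\Sp$ is exceptional, $G$ has no higher cohomology. By induction the same holds for $G(n)$ with $n\geq0$. Taking $n=0$ gives $H^i(Q,G(-1))\cong H^{i-1}(Q,G)$, which vanishes for $i\geq2$. This proves \eqref{bott}.

The sequence $0\to\OO_W(-1)\to\OO_W\to\OO_{X^+}\to0$ gives exact sequences
\[
\bigoplus_{n\geq0}H^i(Q,F(n))^{\oplus(n+1)}\to H^i(X^+,g^*F)\to\bigoplus_{n\geq0}H^{i+1}(Q,F(n-1))^{\oplus(n+1)}.
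\]
By \eqref{bott}, $g^*E$ has no higher self-extensions.

For generation, note that $\RHom_Q(\OO_p,\OO(-1))\cong\mathbb C[-3]$. Complete a non-zero map to a triangle
\[
B\to\OO_p\to\OO(-1)[3].
\]
Then $\RHom_Q(B,\OO(-1))=0$, so $B\in\thick E$ by (1). Since $g$ misses $p$, we have $\mathbf Lg^*\OO_p=0$. Hence $g^*\OO(-1)\in\thick g^*E$. Finally $E\oplus\OO(-1)$ generates the derived category of $Q$ and $g$ is affine, so its pullback generates the derived category of $X^+$.
\end{proof}

\begin{thm}\label{example}
The ring $R$ has an NCCR which is derived equivalent to $X^+$. For every point $x$ of the exceptional curve $C\subset X^-$, the ring $\OO_{X^-,x}$ has no NCCR.
\end{thm}
\begin{proof}
By \ref{tilting}, the algebra $\Lambda=\End_{X^+}(g^*E)$ is derived equivalent to $X^+$. It has finite global dimension because $X^+$ is smooth. Since $\omega_{X^+}$ is trivial, Grothendieck duality gives $\RHom_R(\Lambda,R)\cong\Lambda$, so $\Lambda$ is CM. The map $X^+\to\Spec R$ is small, so $M=H^0(X^+,g^*E)$ is reflexive and $\Lambda\cong\End_R(M)$. Thus $\Lambda$ is an NCCR.

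The chart $y_0\neq0$ of $X^-$ is
\[
\Spec\mathbb C[x_1,x_2,x_3,x_4,y_1]/(x_1x_2+x_3^2+x_4^3),
\]
and $C$ meets it in the $y_1$-axis. So the local ring at the generic point $\eta$ of $C$ is a three-dimensional hypersurface with an isolated singularity. It is factorial by the proof of \ref{geometry}.

By a theorem of Dao \cite[3.1]{Dao}, a non-regular $\mathbb Q$-factorial local hypersurface of dimension three, containing a field and with an isolated singularity, has no NCCR. An NCCR of $\OO_{X^-,x}$ with $x\in C$ would localize to an NCCR of $\OO_{X^-,\eta}$. So none exists.
\end{proof}

\end{document}
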